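\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cci}{C_{c}^{\infty}}
\newcommand{\ssubset}{\subset\joinrel\subset}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof of the Mapping Theorem]{A Short Proof of the Mapping Theorem for Vector-Valued Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\neq\{0\}$ and $Y$ be Banach spaces. Arendt and Kreuter proved that the Radon-Nikodym Property of $Y$ is necessary and sufficient for all Lipschitz continuous mappings $F:X\rightarrow Y$ to act by composition from $W^{1,p}(\Omega,X)$ to $W^{1,p}(\Omega,Y)$. We give a short, self-contained proof for all open sets $\Omega$ and all $1\leq p\leq\infty$. It does not use absolute continuity on lines: each partial derivative of $F\circ u$ is found by differentiating a single Lipschitz curve in $Y$. The chain rule for one-sided Gateaux differentiable mappings and the Difference Quotient Criterion follow in a few lines each.
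\end{abstract}

\maketitle

\section{Introduction}
Composition with a Lipschitz continuous mapping is one of the basic operations on Sobolev functions. For functions with values in a Banach space it may destroy differentiability. The main theorem of Arendt and Kreuter \cite[Theorems 3.4 and 3.7]{AK} says exactly when this does not happen. If $X\neq\{0\}$, then $Y$ has the Radon-Nikodym Property if and only if $F\circ u\in W^{1,p}(\Omega,Y)$ for all $u\in W^{1,p}(\Omega,X)$ and all Lipschitz continuous $F:X\rightarrow Y$, where $F(0)=0$ is required if $\Omega$ has infinite measure. In this note we give a simpler proof of this \emph{mapping theorem}.\\

The earlier proofs known to us take one of two routes. The first is the Difference Quotient Criterion, see \cite[Theorem 2.2]{AK} and, independently, Hyt\"onen, van Neerven, Veraar and Weis \cite[Proposition 2.5.7]{HNVW}. It is not available for $p=1$. The second route, taken in \cite[Section 3]{AK}, covers all $p$ and rests on a vector-valued version of Beppo Levi's characterization of Sobolev functions. One constructs a representative which is absolutely continuous on almost all lines, extends the Radon-Nikodym Property from Lipschitz curves to absolutely continuous curves, differentiates on each line, and assembles the results into a distributional derivative. Later Caama\~no, Jaramillo, Prieto and Ruiz de Alarc\'on \cite{CJPR} and Evseev \cite{Evseev} identified $W^{1,p}(\Omega,Y)$ with the Sobolev-Reshetnyak space when $Y$ has the Radon-Nikodym Property, and \cite{Evseev} contains a mapping theorem in this framework. These papers also construct absolutely continuous representatives on lines or curves.\\

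Our proof stays with the integration by parts formula. If $F$ has Lipschitz constant $L$, a one-line computation with difference quotients gives
\begin{align}\label{key}
\left\|\int_\Omega (F\circ u)\,\partial_j\varphi\right\|_Y\leq L\int_\Omega|\varphi|\,\|D_ju\|_X
\end{align}
for all test functions $\varphi$. So the distributional derivative of $F\circ u$ is a bounded operator on an $L^1$-space, with weight $\|D_ju\|_X$, whatever the value of $p$. Such an operator is the same thing as a Lipschitz curve in $Y$, and the derivative of this one curve provides the function we are looking for. No representative of $u$ is chosen, $u$ is not approximated, and no exponent needs separate treatment.\\

The tools are classical. To extend the functional $\varphi\mapsto-\int v\,\partial_j\varphi$ and then represent it is the usual scalar argument for $p>1$, see \cite[Proposition 9.3]{Brezis}. The description of the Radon-Nikodym Property by operators on $L^1$ can be found in \cite[Chapter III]{DU} and \cite[Chapter 5]{BL}. Our contribution is to connect the two by the weighted estimate (\ref{key}). We prove the representation we need, so that the argument starts from the same definitions as \cite{AK} and quotes no theorem on Sobolev spaces or on the Radon-Nikodym Property.\\

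Section \ref{tools} contains the preparations and Section \ref{Lipschitz} the proof of the mapping theorem. The last two sections are not needed for it. They show that the same tools give the chain rule and the Difference Quotient Criterion of \cite{AK}.\\

Throughout, $\Omega\subset\R^d$ is open and non-empty, and $X,Y$ are Banach spaces, regarded as real spaces. Measurable means strongly measurable, and functions on $\Omega$ are extended by zero. From integration theory we use Fubini's Theorem, dominated convergence, continuity of translations in $L^1$, Lebesgue's Differentiation Theorem, and the fact that a locally integrable function is determined by its integrals against test functions, see \cite[Chapters 1 and 2]{HNVW}. We also use that step functions are dense in $L^1(\R)$ and that test functions are dense in $L^1(\Omega,\mu)$ for every locally finite Borel measure $\mu$ on $\Omega$.

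\section{Distributional Derivatives and the Radon-Nikodym Property}\label{tools}
Let $1\leq p\leq\infty$. A function $u\in L^p(\Omega,X)$ has the \emph{distributional derivative} $D_ju\in L^p(\Omega,X)$ if
\begin{align*}
-\int_\Omega u\,\partial_j\varphi=\int_\Omega\varphi\,D_ju\qquad(\varphi\in\Cci(\Omega,\R)),
\end{align*}
and it belongs to $W^{1,p}(\Omega,X)$ if it has such a derivative for each $j=1,\ldots,d$. For a fixed direction $j$ and $h\neq0$ we write
\begin{align*}
\Delta_hu(\xi):=\frac{u(\xi+he_j)-u(\xi)}{h}.
\end{align*}
For every $v\in L^p(\Omega,Y)$ and $\varphi\in\Cci(\Omega,\R)$, a change of variables and dominated convergence give
\begin{align}\label{parts}
\int\varphi\,\Delta_hv=-\int v\,\Delta_{-h}\varphi\longrightarrow-\int v\,\partial_j\varphi\qquad(h\rightarrow0).
\end{align}
For Sobolev functions the difference quotients converge in norm. This is well known, and it can be read off from the definition.

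\begin{lemma}\label{translation}
Let $u\in W^{1,p}(\Omega,X)$ and let $\omega\ssubset\Omega$ be open. For each $h$ with $|h|<\dist(\omega,\partial\Omega)$ we have
\begin{align}\label{increment}
u(\xi+he_j)-u(\xi)=\int_0^hD_ju(\xi+se_j)\,ds
\end{align}
for almost all $\xi\in\omega$. Consequently $\Delta_hu\rightarrow D_ju$ in $L^1(\omega,X)$ as $h\rightarrow0$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Cci(\omega,\R)$. For $|s|\leq|h|$ the translate $\varphi(\cdot-se_j)$ is a test function on $\Omega$, so
\begin{align*}
\frac{d}{ds}\int\varphi(\xi)u(\xi+se_j)\,d\xi
&=-\int\partial_j\varphi(\xi-se_j)u(\xi)\,d\xi\\
&=\int\varphi(\xi)D_ju(\xi+se_j)\,d\xi.
\end{align*}
Integrating from $0$ to $h$, we see that both sides of (\ref{increment}) have the same integral against $\varphi$. This proves (\ref{increment}), and hence
\[
\|\Delta_hu-D_ju\|_{L^1(\omega,X)}\leq\sup_{|s|\leq|h|}\|D_ju(\cdot+se_j)-D_ju\|_{L^1(\omega,X)}\rightarrow0.\qedhere
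\]
\end{proof}

As in \cite{AK}, we say that $Y$ has the \emph{Radon-Nikodym Property} if all Lipschitz continuous $Y$-valued functions on intervals are differentiable almost everywhere. It is enough to consider functions on $\R$, since one can extend by constants. The next lemma is classical, cf. \cite[Chapter III]{DU}.

\begin{lemma}\label{representation}
Let $Y$ have the Radon-Nikodym Property and let $S:L^1(\R^d)\rightarrow Y$ be a linear contraction. Then there is a measurable $b:\R^d\rightarrow Y$ with $\|b\|_Y\leq1$ such that $S\psi=\int\psi\,b$ for all $\psi\in L^1(\R^d)$.
\end{lemma}

\begin{proof}
Let $d=1$. Define $f:\R\rightarrow Y$ by $f(0)=0$ and $f(t)-f(s)=S1_{(s,t)}$ for $s<t$. Then $f$ is $1$-Lipschitz, so $b:=f'$ exists almost everywhere. As a limit of difference quotients, $b$ is measurable and $\|b\|_Y\leq1$. By dominated convergence
\begin{align*}
\int_s^tb=\lim_{h\rightarrow0}\int_s^t\Delta_hf=\lim_{h\rightarrow0}\frac1h\left(\int_t^{t+h}f-\int_s^{s+h}f\right)=S1_{(s,t)}.
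\end{align*}
Thus the formula holds for step functions, and by density for all $\psi$.

The statement involves only the measure space $\R^d$, and up to null sets this space is isomorphic to $\R$. Indeed, deal out the binary digits of $t\in(0,1)$ cyclically to $d$ coordinates. Outside the null sets where the digits of some coordinate are eventually constant, this is a bijection from $(0,1)$ to $(0,1)^d$. It matches the dyadic intervals of length $2^{-md}$ with the dyadic cubes of side $2^{-m}$, so it preserves measurability and measure in both directions. Now pair off the countably many unit intervals tiling $\R$ with the unit cubes tiling $\R^d$.
\end{proof}

Dividing by a weight turns this into a test for distributional differentiability.

\begin{proposition}\label{domination}
Let $Y$ have the Radon-Nikodym Property and let $1\leq p\leq\infty$. Suppose that $v\in L^p(\Omega,Y)$ and $0\leq g\in L^p(\Omega,\R)$ satisfy
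\begin{align}\label{dominated}
\left\|\int_\Omega v\,\partial_j\varphi\right\|_Y\leq\int_\Omega|\varphi|\,g\qquad(\varphi\in\Cci(\Omega,\R)).
\end{align}
Then $D_jv$ exists in $L^p(\Omega,Y)$ and $\|D_jv\|_Y\leq g$ almost everywhere.
\end{proposition}

\begin{proof}
By (\ref{dominated}) and density, $T\varphi:=-\int v\,\partial_j\varphi$ extends to a linear contraction $T:L^1(\Omega,g\,d\xi)\rightarrow Y$. Then $S\psi:=T(\psi/g)$, where $\psi/g:=0$ on $\{g=0\}$, is a linear contraction on $L^1(\R^d)$. With $b$ from Lemma \ref{representation}, every test function $\varphi$ satisfies
\begin{align*}
-\int_\Omega v\,\partial_j\varphi=T\varphi=S(g\varphi)=\int_\Omega\varphi\,gb.
\end{align*}
Hence $D_jv=gb$.
\end{proof}

\section{Composition with Lipschitz Continuous Mappings}\label{Lipschitz}
We can now prove the mapping theorem. We begin with the sufficiency of the Radon-Nikodym Property.

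\begin{theorem}[Arendt, Kreuter]\label{sufficient}
Let $1\leq p\leq\infty$ and let $Y$ have the Radon-Nikodym Property. Let $F:X\rightarrow Y$ be Lipschitz continuous with constant $L$, where $F(0)=0$ or $\Omega$ has finite measure. Then for every $u\in W^{1,p}(\Omega,X)$ we have $F\circ u\in W^{1,p}(\Omega,Y)$ and, almost everywhere,
\begin{align*}
\|D_j(F\circ u)\|_Y\leq L\|D_ju\|_X\qquad(j=1,\ldots,d).
\end{align*}
\end{theorem}

\begin{proof}
The function $v:=F\circ u$ is measurable and $\|v\|_Y\leq\|F(0)\|_Y+L\|u\|_X$, so $v\in L^p(\Omega,Y)$. For $\varphi\in\Cci(\Omega,\R)$, formula (\ref{parts}) and Lemma \ref{translation} give
\begin{align*}
\left\|\int v\,\partial_j\varphi\right\|_Y&=\lim_{h\rightarrow0}\left\|\int\varphi\,\Delta_hv\right\|_Y\\
&\leq L\lim_{h\rightarrow0}\int|\varphi|\,\|\Delta_hu\|_X=L\int|\varphi|\,\|D_ju\|_X.
\end{align*}
Apply Proposition \ref{domination} with $g=L\|D_ju\|_X$.
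\end{proof}

For the converse we use the same $F$ and $u$ as \cite[Theorem 3.7]{AK}. Formula (\ref{increment}) takes the place of Beppo Levi's characterization.

\begin{theorem}[Arendt, Kreuter]\label{necessary}
Let $X\neq\{0\}$, and fix $\Omega$ and $1\leq p\leq\infty$. Assume that $F\circ u\in W^{1,p}(\Omega,Y)$ whenever $u\in W^{1,p}(\Omega,X)$ and $F:X\rightarrow Y$ is Lipschitz continuous with $F(0)=0$. Then $Y$ has the Radon-Nikodym Property.
\end{theorem}

\begin{proof}
After translating $\Omega$ we have $I^d\ssubset\Omega$ for some interval $I=(0,\delta)$. Let $f:\R\rightarrow Y$ be Lipschitz continuous. It suffices to show that $f$ is differentiable almost everywhere on $I$, since this then applies to all translates of $f$. We may assume that $f(0)=0$.

Take $x_0\in X$ and $x_0'\in X'$ with $\langle x_0,x_0'\rangle=1$, and $\chi\in\Cci(\Omega,\R)$ with $\chi=1$ near $[0,\delta]^d$. Put $F(x):=f(\langle x,x_0'\rangle)$ and $u(\xi):=\chi(\xi)\xi_1x_0$. Then $v:=F\circ u\in W^{1,p}(\Omega,Y)$, and $v(\xi)=f(\xi_1)$ near $[0,\delta]^d$. Apply (\ref{increment}) to $v$ with $j=1$ and $\omega=I^d$, and average over $\xi_2,\ldots,\xi_d$. For each small $h$ this gives
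\begin{align*}
f(t+h)-f(t)=\int_t^{t+h}w(s)\,ds,\qquad w(s):=\frac{1}{\delta^{d-1}}\int_{I^{d-1}}D_1v(s,\eta)\,d\eta,
\end{align*}
for almost all $t\in I$ (if $d=1$, then $w=D_1v$). The function $w$ is locally integrable, so both sides are continuous in $t$ and the identity holds for all $t\in I$. By Lebesgue's Differentiation Theorem, $f'=w$ almost everywhere on $I$.
\end{proof}

\begin{remark}
Proposition \ref{domination} also gives the main inclusion of \cite{CJPR}, see also \cite{Evseev}. Let $v\in L^p(\Omega,Y)$ lie in the Sobolev-Reshetnyak space. This means that there is $g\in L^p(\Omega,\R)$ such that $\langle v,y'\rangle\in W^{1,p}(\Omega,\R)$ and $|\nabla\langle v,y'\rangle|\leq g$ almost everywhere whenever $\|y'\|_{Y'}\leq1$. Integrating by parts and taking the supremum over $y'$ yields (\ref{dominated}). So $v\in W^{1,p}(\Omega,Y)$ if $Y$ has the Radon-Nikodym Property.
\end{remark}

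\section{The Chain Rule for One-Sided Gateaux Differentiable Mappings}\label{gateaux}
In this section $Y$ is arbitrary. A mapping $F:X\rightarrow Y$ is \emph{one-sided Gateaux differentiable} if the limits
\begin{align*}
D_z^{\pm}F(x):=\lim_{h\rightarrow0\pm}\frac{F(x+hz)-F(x)}{h}
\end{align*}
exist for all $x,z\in X$. The following result is \cite[Theorem 4.2]{AK}. We split the difference quotient as in \cite[Lemma 4.1]{AK}, but estimate the error in $L^1$ rather than pointwise. Then only (\ref{parts}) and Lemma \ref{translation} are needed.

\begin{theorem}[Arendt, Kreuter]
Let $1\leq p\leq\infty$. Let $F:X\rightarrow Y$ be Lipschitz continuous and one-sided Gateaux differentiable, where $F(0)=0$ or $\Omega$ has finite measure. Then for every $u\in W^{1,p}(\Omega,X)$ we have $F\circ u\in W^{1,p}(\Omega,Y)$ and, almost everywhere,
\begin{align*}
D_j(F\circ u)=D^+_{D_ju}F(u)=D^-_{D_ju}F(u).
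\end{align*}
\end{theorem}

\begin{proof}
As before $v:=F\circ u\in L^p(\Omega,Y)$. Let $L$ be the Lipschitz constant of $F$. The measurable functions $q_h:=\frac1h(F(u+hD_ju)-F(u))$ are dominated by $L\|D_ju\|_X$ and converge pointwise to $w^\pm:=D^\pm_{D_ju}F(u)$ as $h\rightarrow0\pm$. Hence $w^\pm\in L^p(\Omega,Y)$. Let $\varphi\in\Cci(\Omega,\R)$. For small $h$ we have
\begin{align*}
\|\Delta_hv-q_h\|_Y\leq L\|\Delta_hu-D_ju\|_X
\end{align*}
on the support of $\varphi$, and the right-hand side tends to $0$ in $L^1$ of this set by Lemma \ref{translation}. By (\ref{parts}) and dominated convergence,
\begin{align*}
-\int v\,\partial_j\varphi=\lim_{h\rightarrow0\pm}\int\varphi\,\Delta_hv=\lim_{h\rightarrow0\pm}\int\varphi\,q_h=\int\varphi\,w^\pm.
\end{align*}
So $w^+$ and $w^-$ are both the distributional derivative $D_jv$.
\end{proof}

\section{The Difference Quotient Criterion}\label{quotient}
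A function $v\in L^p(\Omega,Y)$ satisfies the \emph{Difference Quotient Criterion} with constant $C$ if $\|\Delta_hv\|_{L^p(\omega,Y)}\leq C$ for all directions $j$, all open $\omega\ssubset\Omega$ and all $0<|h|<\dist(\omega,\partial\Omega)$. In \cite[Theorem 2.2]{AK} the next result is deduced from the theorem of Sundaresan, Turett and Uhl \cite{TU} on the Radon-Nikodym Property of $L^p(\omega,Y)$, with a further argument for $p=\infty$. With Proposition \ref{domination}, compactness for scalar functions is enough.

\begin{theorem}[Arendt, Kreuter; Hyt\"onen, van Neerven, Veraar, Weis]
Let $1<p\leq\infty$ and let $Y$ have the Radon-Nikodym Property. If $v\in L^p(\Omega,Y)$ satisfies the Difference Quotient Criterion with constant $C$, then $v\in W^{1,p}(\Omega,Y)$ and $\max_j\|D_jv\|_{L^p(\Omega,Y)}\leq C$.
\end{theorem}

\begin{proof}
Fix $j$. Choose open sets $\omega_n\ssubset\Omega$ increasing to $\Omega$ and $0<h_n<\dist(\omega_n,\partial\Omega)$ with $h_n\rightarrow0$. The functions $g_n:=1_{\omega_n}\|\Delta_{h_n}v\|_Y$ have norm at most $C$ in $L^p(\Omega,\R)$, which is the dual of the separable space $L^q(\Omega,\R)$, $\frac1p+\frac1q=1$. After passing to a subsequence they converge weak-$*$ to some $g\geq0$ of norm at most $C$. By (\ref{parts}),
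\begin{align*}
\left\|\int v\,\partial_j\varphi\right\|_Y\leq\lim_{n\rightarrow\infty}\int|\varphi|\,g_n=\int|\varphi|\,g
\end{align*}
for all $\varphi\in\Cci(\Omega,\R)$. Apply Proposition \ref{domination}.
\end{proof}

\begin{remark}
The converse \cite[Theorem 2.5]{AK} follows as well. By (\ref{increment}) and Minkowski's inequality every $u\in W^{1,p}(\Omega,\R)$ satisfies the criterion. Hence so does $F\circ u$ for every Lipschitz continuous $F:\R\rightarrow Y$ with $F(0)=0$. If the criterion implies membership in $W^{1,p}(\Omega,Y)$, then $Y$ has the Radon-Nikodym Property by Theorem \ref{necessary}.
\end{remark}

\end{document}
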